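\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{On Cereceda's conjecture for 2-degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{recoloring graph} $R_k(G)$ has the proper $k$-colorings of $G$ as its vertices, and two colorings are adjacent if they differ on one vertex. Cereceda conjectured that $R_{d+2}(G)$ has diameter $O(n^2)$ for every $d$-degenerate graph $G$ on $n$ vertices.

The conjecture is open for every $d\geq2$, and the best general bound has been $O(n^{d+1})$. We improve it to $O(n^d\log n)$. For $d=2$ this proves the conjecture up to one logarithmic factor and shows that the conjectured exponent is correct.
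\end{abstract}

\section{Introduction}

All colorings in this paper are proper. A \emph{recoloring sequence} is a sequence of colorings in which consecutive members differ on one vertex. The \emph{recoloring graph} $R_k(G)$ is the graph on the $k$-colorings of $G$ whose walks are the recoloring sequences. A graph is \emph{$d$-degenerate} if it has an acyclic orientation with all outdegrees at most $d$. We write $n$ for the number of vertices.

Dyer, Flaxman, Frieze, and Vigoda~\cite{DFFV} and Cereceda, van den Heuvel, and Johnson~\cite{CHJ08} showed that $R_k(G)$ is connected if $G$ is $d$-degenerate and $k\geq d+2$. The complete graph on $d+1$ vertices shows that $d+1$ colors are not enough. Their argument gives only an exponential bound on the diameter. In 2007 Cereceda proposed the following.

\begin{conjecture}[\cite{Cereceda}]\label{conj}
If $G$ is $d$-degenerate and $k\geq d+2$, then $R_k(G)$ has diameter $O_d(n^2)$.
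\end{conjecture}

Bonamy et al.~\cite{BJLPP} proved the conjecture for chordal graphs, and hence for $d=1$. They also constructed, for every $d\geq1$, $d$-degenerate graphs for which $R_{d+2}(G)$ has diameter $\Omega(n^2)$. A quadratic bound also holds if $k$ exceeds the treewidth by at least two~\cite{BB}, and for $2$-degenerate graphs of maximum degree three~\cite{FJP}. The diameter is linear if $k\geq2d+2$~\cite{BP}.

Bousquet and Heinrich~\cite{BH} proved the conjecture for $k\geq\frac32(d+1)$ and obtained the bound $O_d(n^{d+1})$ for all $k\geq d+2$; see also Feghali~\cite{Feghali}. To our knowledge this exponent has not been improved for $k=d+2$ and any $d\geq2$; see \cite{HMZ,ZL} for recent accounts. The first open case, $d=2$ and $k=4$, is singled out in~\cite{BBFHMP,BH}. There the worst-case diameter was known only to lie between $\Omega(n^2)$ and $O(n^3)$.

In this paper we close that gap up to a logarithmic factor. Let $T_s$ be the complete binary tree with $2^s-1$ vertices. Let $s(G)$ be the largest $s$ such that $G$ has an induced subgraph that is a subdivision of $T_s$. Thus $1\leq s(G)\leq\log_2(n+1)$. Our main result is as follows.

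\begin{theorem}\label{thm:main}
Let $d\geq2$ and $k\geq d+2$. If $G$ is a $d$-degenerate graph on $n$ vertices, then $R_k(G)$ has diameter at most $148\cdot6^{d-2}\,s(G)\,n^d$. In particular, if $G$ is $2$-degenerate, then $R_4(G)$ has diameter $O(n^2\log n)$.
\end{theorem}

So the worst-case diameter for $d=2$ and $k=4$ is $n^{2+o(1)}$. This falls short of the case $d=2$ of Conjecture~\ref{conj} by the factor $s(G)$. It does prove that case in every class of graphs with no induced subdivision of some fixed binary tree, for example in every class of bounded pathwidth.

We work in the framework of Bousquet and Heinrich. Let $H$ be an acyclically oriented graph, and call the outneighbors of a vertex its \emph{parents}. A list assignment $L$ is \emph{feasible} if $|L(v)|\geq d^+(v)+2$ for every vertex $v$. The \emph{kernel} $K_c$ of a color $c$ is defined recursively:
\[
v\in K_c\quad\text{if and only if}\quad c\in L(v)\text{ and no parent of $v$ is in }K_c.
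\]
It is an independent set. An $L$-coloring \emph{fills} $c$ if the set of vertices colored $c$ is exactly $K_c$. Given an ordering of the colors, the \emph{greedy} coloring treats parents before their children and gives each vertex the first color of its list that is not used on its parents. The bound in~\cite{BH} comes from changing the filled color $O(n)$ times. With four colors, each change there costs $O(n)$ recolorings per vertex. We reduce this cost to $O(s(H))$.

Our argument loosely resembles the work of Kierstead and Lidick\'y~\cite{KL} on choosability with separation. They carry through their induction an independent set of vertices whose list sizes differ by one from the rest. In their critical step they choose the colors of two vertices together, so that a common neighbor does not pay for both. We delete two kernels at once. The remaining vertices that still have a choice of color form an independent set, and we choose their colors in pairs, so that the costs to a common descendant cancel. No theorem of~\cite{KL} is needed. The way we satisfy two systems of pairs simultaneously is the standard argument for the discrepancy of two permutations; see~\cite{Spencer}.

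The next theorem shows that the logarithm cannot be removed from this step by a better choice of colors. It is a limit on the method and is not a lower bound on the diameter.

\begin{theorem}\label{thm:necessary}
For every $m\geq2$ there is an acyclically oriented graph with fewer than $2^{m+3}$ vertices, and a feasible list assignment on four colors including $a$ and $b$, with the following property. Suppose a recoloring sequence leads from a greedy coloring with first color $a$ to a greedy coloring with first color $b$, and each of its members fills $a$ or $b$. Then it recolors some vertex at least $(3m-5)/8$ times.
\end{theorem}

After fixing notation, we prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:necessary} contains the construction for Theorem~\ref{thm:necessary}.

\subsection{Notation}

A \emph{palette} for $L$ is a set of colors containing all the lists. We write $L-c$ for the assignment obtained by deleting $c$ from every list. A \emph{round} takes an $L$-coloring to another $L$-coloring that differs from it on an independent set. Rounds are reversible, and a round can be carried out one vertex at a time. So $t$ rounds give a recoloring sequence that recolors each vertex at most $t$ times.

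Consider a coloring $\varphi$ with colors in $\mathbb Z_3=\{0,+1,-1\}$. The \emph{rise} of an edge traversed from $u$ to $v$ is the integer in $\{+1,-1\}$ congruent to $\varphi(v)-\varphi(u)$. The rise of a path is the sum, in the integers, of the rises of its edges. In a rooted forest, a path is \emph{downward} if each of its vertices is the parent of the next. The \emph{height} of a vertex is the rise of the downward path to it from its root. The \emph{width} of $\varphi$ is the largest absolute value of a height. A coloring that uses at most two colors has width at most one.

\section{Main theorem}\label{sec:main}

We derive Theorem~\ref{thm:main} from a statement about lists, which allows induction on the size of the palette.

\begin{theorem}\label{thm:lists}
Let $H$ be an acyclically oriented graph on at most $n$ vertices with $s(H)\leq s$. Let $L$ be a feasible list assignment for $H$ with a palette of size $p\geq4$. Then any two $L$-colorings of $H$ are joined by at most $74\cdot6^{p-4}sn^{p-3}$ rounds.
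\end{theorem}

To obtain Theorem~\ref{thm:main}, orient $G$ acyclically with outdegrees at most $d$, and fix a coloring $\gamma$ of $G$ from $\{1,\dots,d+2\}$. Given a $k$-coloring $\alpha$, let $H$ be induced by the vertices $v$ with $\alpha(v)\leq d+2$. The lists $\{1,\dots,d+2\}$ are feasible for $H$. By Theorem~\ref{thm:lists}, we can recolor $H$ until it agrees with $\gamma$, and this causes no conflict with the other vertices. We then give each of the other vertices its color in $\gamma$. Thus every $k$-coloring is within distance $74\cdot6^{d-2}s(G)n^d$ of $\gamma$, as required.

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
Fix $n,s\geq1$ and use induction on $p$. The claims below apply to every pair $H,L$ satisfying the hypotheses. In particular, they apply to induced subgraphs of $H$ with any feasible lists from the same palette.

\begin{claim}\label{cl:kernel}
For every color $c$ of the palette, the following hold.
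\begin{enumerate}[(1)]\itemsep0em
\item The assignment $L-c$ is feasible for $H-K_c$.
\item The $L$-colorings that fill $c$ are exactly the $(L-c)$-colorings of $H-K_c$, extended by giving the color $c$ to $K_c$.
\item A greedy coloring fills $c$ if $c$ is first in the ordering, and does not use $c$ if $c$ is last.
\end{enumerate}
\end{claim}

\begin{proof}
If $v\notin K_c$ and $c\in L(v)$, then $v$ has a parent in $K_c$. So a vertex that loses a color also loses a parent, which gives (1). Part (2) holds because $K_c$ is independent and all its lists contain $c$. The first half of (3) is the definition of $K_c$. The second half holds because every vertex has at least two colors available when its turn comes.
\end{proof}

If $p=4$, put $F_c=H-K_c$. By Claim~\ref{cl:kernel}(1), every vertex has at most one parent in $F_c$. Since the orientation is acyclic, $F_c$ is a rooted forest. Its roots have at least two of the three remaining colors in their lists, and its other vertices have all three. We identify these three colors with $\mathbb Z_3$. The next claim is a form of the usual height argument for $3$-colorings; compare~\cite{BJLPP,CHJ11}.

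\begin{claim}\label{cl:forest}
If $p=4$, then any two $(L-c)$-colorings of $F_c$, of widths $w$ and $w'$, are joined by at most $2w+2w'+2$ rounds.
\end{claim}

\begin{proof}
Start with the first coloring. Suppose the largest height is $M\geq2$. The vertices of height $M$ are not roots, and all their neighbors have height $M-1$. So subtracting $2$ from their colors is a round. It lowers their heights by $2$ and changes no other height. Similarly, if the smallest height is negative, then one round raises by $2$ all vertices of that height.

After at most $2w$ rounds, all heights lie in $\{0,1\}$. Each tree now has some color $r$ at even depth and the color $r+1$ at odd depth. Treat the second coloring in the same way, and let $r'$ be the resulting color of the root of this tree. Note that $r'$ is in the list of the root.

If $r'=r+1$, give the color $r+2$ to the vertices at odd depth, and then $r+1$ to those at even depth. If $r'=r+2$, give $r+2$ to the vertices at even depth, and then $r$ to those at odd depth. All trees can be treated in the same two rounds.
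\end{proof}

The following decomposition uses Strahler ranks. It is a variant of the heavy path decomposition of Sleator and Tarjan~\cite{ST}.

\begin{claim}\label{cl:strands}
If $p=4$, then $V(F_c)$ can be partitioned into downward paths, called \emph{strands}, so that every downward path meets at most $s$ strands.
\end{claim}

\begin{proof}
Give rank $1$ to the vertices with no children in $F_c$. If the largest rank of a child of $v$ is $r$, give $v$ rank $r$ when exactly one child has rank $r$, and rank $r+1$ otherwise. Each vertex has at most one child of its own rank. So keeping only the edges whose ends have equal rank leaves disjoint downward paths, and we take these as the strands. Along a downward path, the rank drops whenever the strand changes.

It remains to bound the ranks. A vertex of rank $r\geq2$ has a descendant, possibly itself, with two children of rank $r-1$. By induction, its subtree contains a subdivision of $T_r$. Since $F_c$ is an induced forest in $H$, every connected subgraph of $F_c$ is induced in $H$. Hence $r\leq s$.
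\end{proof}

We now come to the main step.

\begin{claim}\label{cl:balance}
Let $p=4$, and let $a$ and $b$ be distinct colors. There are $L$-colorings $\psi_a$ and $\psi_b$, joined by one round, such that for each $c\in\{a,b\}$ the coloring $\psi_c$ fills $c$ and has width at most $8s-1$ on $F_c$.
\end{claim}

\begin{proof}
Name the other two colors $+1$ and $-1$. The role of $0\in\mathbb Z_3$ is played by $b$ in $F_a$ and by $a$ in $F_b$. Let $X=V(H)\setminus(K_a\cup K_b)$, and call the components of $H[X]$ \emph{pieces}. A piece is a subtree of both $F_a$ and $F_b$. Its \emph{top} is its unique vertex with no parent in $X$.

Every vertex of a piece other than the top has a parent in $F_a$, so its list contains both $+1$ and $-1$. The list of the top contains at least one of them. Call the piece \emph{free} if this list contains both. We will color each piece properly with $+1$ and $-1$. Such a coloring is determined by the color of the top, which we call the \emph{sign} of the piece. A free piece may have either sign, and every other piece has exactly one possible sign.

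Given the signs, color $K_a\setminus K_b$ with $a$ and $K_b\setminus K_a$ with $b$. Complete this to $\psi_a$ by coloring $K_a\cap K_b$ with $a$, and to $\psi_b$ by coloring $K_a\cap K_b$ with $b$. These are $L$-colorings that fill $a$ and $b$, respectively. They differ only on the independent set $K_a\cap K_b$. It remains to choose the signs so that both widths are small.

Let $c\in\{a,b\}$, and consider $\psi_c$ on $F_c$. The vertices of $F_c$ outside $X$ have color $0$ and are independent. A \emph{run} is a downward path $xu_1\dots u_\ell x'$ in $F_c$ with $x,x'\notin X$ and $u_1,\dots,u_\ell\in X$. It is \emph{even} or \emph{odd} according to the parity of $\ell$. The only parent of $u_1$ in $F_c$ is $x$. So $u_1$ is the top of a free piece, which we call the piece of the run.

Let $\sigma$ be the sign of this piece. The colors of $u_1,u_2,u_3,\dots$ are $\sigma,-\sigma,\sigma,\dots$. Since $-2\sigma\equiv\sigma\pmod3$, their heights relative to $x$ are $\sigma,2\sigma,\sigma,\dots$. Therefore
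\begin{equation}\label{eq:run}
\text{an odd run has rise $0$, and an even run has rise $3\sigma$.}
\end{equation}

Partition $F_c$ into strands by Claim~\ref{cl:strands}. For each strand, list from top to bottom the even runs contained in it. Pair the piece of the first with the piece of the second, the piece of the third with that of the fourth, and so on. The top of a piece lies on one strand and is the second vertex of at most one run in that strand. So the pairs form a matching $M_c$ on the set of free pieces. This matching does not depend on the signs.

The union of two matchings is bipartite. Hence we can choose the signs of the free pieces so that the two pieces in each pair of $M_a\cup M_b$ have opposite signs.

Let $Q$ be an initial segment of a strand of $F_c$. If $Q$ lies in $X$, then its rise is at most $1$ in absolute value. Otherwise, split $Q$ at its first and last vertices outside $X$. Each of the two outer parts is trivial, or consists of a $2$-colored path and one more edge. So each has rise at most $2$ in absolute value. The middle part is a concatenation of runs, and its even runs form an initial segment of the list for this strand. By \eqref{eq:run} and the choice of signs, their rises cancel in pairs, with at most one left over. Thus the rise of $Q$ is at most $2+3+2=7$ in absolute value.

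A downward path from a root consists of at most $s$ initial segments of strands, joined by at most $s-1$ further edges. So the width is at most $8s-1$.
\end{proof}

\begin{claim}\label{cl:greedy}
Any two greedy $L$-colorings of $H$ are joined by at most $t:=37\cdot6^{p-4}sn^{p-4}$ rounds.
\end{claim}

\begin{proof}
Let $\gamma$ and $\gamma'$ be greedy colorings with first colors $a$ and $b$. By Claim~\ref{cl:kernel}(3), they fill $a$ and $b$, respectively.

First suppose $p=4$. Then $\gamma$ uses at most two colors on $F_a$, and $\gamma'$ uses at most two colors on $F_b$. So both restrictions have width at most one. If $a=b$, then Claim~\ref{cl:forest} joins them in at most $6$ rounds. Otherwise take $\psi_a$ and $\psi_b$ from Claim~\ref{cl:balance}. By Claims~\ref{cl:kernel}(2) and~\ref{cl:forest}, at most $16s+2$ rounds lead from $\gamma$ to $\psi_a$, and at most as many lead from $\psi_b$ to $\gamma'$. The total is at most $32s+5\leq37s$.

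Now suppose $p\geq5$, and put $f=74\cdot6^{p-5}sn^{p-4}$. By Claim~\ref{cl:kernel} and the induction hypothesis, any two colorings that fill the same color are joined by at most $f$ rounds. This settles the case $a=b$. If $a\neq b$, go from $\gamma$ to a greedy coloring with $a$ first and $b$ last. That coloring does not use $b$, so in one round we may give the color $b$ to all of $K_b$. The result fills $b$, and from it we go to $\gamma'$. The total is at most $2f+1\leq3f=t$.
\end{proof}

We finish by adding one vertex at a time, as in~\cite{BH}. Order the vertices as $v_1,\dots,v_h$, where $h\leq n$, so that every vertex precedes its parents. Let $\alpha$ be an $L$-coloring. Put $H_i=H[\{v_1,\dots,v_i\}]$, and for $v\in V(H_i)$ define
\[
L_i(v)=L(v)\setminus\{\alpha(u):u\in N(v)\setminus V(H_i)\}.
\]
Every neighbor of $v$ outside $H_i$ is a parent of $v$, so $L_i$ is feasible for $H_i$. Every $L_i$-coloring of $H_i$ extends by $\alpha$ to an $L$-coloring of $H$.

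We construct $L$-colorings $\alpha_1,\dots,\alpha_h$ such that $\alpha_i$ agrees with $\alpha$ outside $H_i$ and is a greedy $L_i$-coloring on $H_i$. Ordering the colors with $\alpha(v_1)$ first shows that we may take $\alpha_1=\alpha$.

For $i\geq2$, order the colors with $\alpha(v_i)$ first, and let $\alpha_i$ be the corresponding greedy $L_i$-coloring, extended by $\alpha$. The vertex $v_i$ has no parent in $H_i$, and $\alpha(v_i)\in L_i(v_i)$. Hence $\alpha_i(v_i)=\alpha(v_i)$. It follows that the restriction of $\alpha_i$ to $H_{i-1}$ is a greedy $L_{i-1}$-coloring. By Claim~\ref{cl:greedy} applied to $H_{i-1}$ and $L_{i-1}$, at most $t$ rounds join $\alpha_{i-1}$ to $\alpha_i$.

Thus every $L$-coloring is within $(n-1)t$ rounds of a greedy $L$-coloring of $H$. Using Claim~\ref{cl:greedy} once more, any two $L$-colorings are joined by at most $(2n-1)t\leq74\cdot6^{p-4}sn^{p-3}$ rounds.
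\end{proof}

\section{A logarithm is necessary with two kernels}\label{sec:necessary}

Here we prove Theorem~\ref{thm:necessary}. The pieces are arranged in a binary tree so that every choice of signs is bad along some branch. Pach, Tardos, and T\'oth~\cite{PTT} used trees in a similar way to construct hypergraphs that are not $2$-colorable.

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
The palette is $\Gamma=\{a,b,+1,-1\}$. The graph has a vertex $z$, vertices $r_\omega,r'_\omega$ for each binary word $\omega$ of length at most $m-1$, and vertices $x_\omega,y_\omega$ for each nonempty binary word $\omega$ of length at most $m$. The parents and lists are as follows.
\[
\begin{array}{l|l|l}
\text{vertex}&\text{parents}&\text{list}\\\hline
z&\text{none}&\{a,b\}\\
r_\emptyset&\text{none}&\{+1,-1\}\\
r_\omega\ (\omega\neq\emptyset)&x_\omega,\ y_\omega&\Gamma\\
r'_\omega&r_\omega,\ z&\Gamma\\
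x_{\omega0}&r'_\omega&\Gamma\setminus\{a\}\\
x_{\omega1}&r_\omega&\Gamma\setminus\{a\}\\
y_{\omega0}&r_\omega&\Gamma\setminus\{b\}\\
y_{\omega1}&r'_\omega&\Gamma\setminus\{b\}
\end{array}
\]
There are fewer than $2^{m+3}$ vertices, and the lists are feasible. The kernel $K_a$ consists of $z$ and all the $y_\omega$. The kernel $K_b$ consists of $z$ and all the $x_\omega$. So the pieces are the edges $r_\omega r'_\omega$.

Take a sequence as in the statement, and suppose it recolors each vertex at most $N$ times. Each member of the sequence fills the color that it gives to $z$. Let $j$ be the number of times $z$ is recolored; $j$ is odd. When $z$ is recolored, the colorings just before and after agree on all other vertices, and one of them fills $a$ while the other fills $b$. So at that moment every $x_\omega$ has color $b$, every $y_\omega$ has color $a$, and the pieces are colored with $+1$ and $-1$.

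Let $\sigma_i(\omega)$ be the color of $r_\omega$ at the $i$th such moment. Put
\[
\sigma(\omega)=\sum_{i=1}^j(-1)^{i-1}\sigma_i(\omega).
\]
This integer is odd, and hence nonzero. Let $\omega_1$ be the word $0$. For $1\leq\ell<m$, obtain $\omega_{\ell+1}$ from $\omega_\ell$ by appending $0$ if $\sigma(\omega_\ell)>0$, and $1$ otherwise. Let $P_a$ be the downward path in $F_a$ from $x_{\omega_1}$ to $x_{\omega_m}$. Let $P_b$ be the downward path in $F_b$ from $y_{\omega_1}$ to $y_{\omega_m}$. Write $A_i$ and $B_i$ for their rises at the $i$th moment, and put
\[
A=A_1+(A_3-A_2)+\dots+(A_j-A_{j-1}),\qquad
B=(B_1-B_2)+\dots+(B_{j-2}-B_{j-1})+B_j.
\]
The run of $P_a$ through $r_{\omega_\ell}$ is even exactly when $\sigma(\omega_\ell)>0$. The run of $P_b$ through it is even exactly when $\sigma(\omega_\ell)<0$. By \eqref{eq:run},
\[
A-B=3\sum_{\ell=1}^{m-1}|\sigma(\omega_\ell)|\geq3(m-1).
\]

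While $a$ is filled, $P_a$ is colored with three colors. An inner vertex of $P_a$ can then be recolored only if its two neighbors on $P_a$ have the same color, and this leaves the rise unchanged. Recoloring an end changes the rise by $2$. The first member of the sequence uses at most two colors on $F_a$, so it gives $P_a$ a rise of absolute value at most $1$. The color $a$ is filled before the first moment, between the second and the third, and so on. Hence $|A|\leq1+4N$. The same argument, starting from the last member of the sequence, gives $|B|\leq1+4N$. Therefore $3(m-1)\leq2+8N$, and so $N\geq(3m-5)/8$.
\end{proof}

\end{document}
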